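\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newenvironment{proclaim}[1]{\par\bigskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\E}{\mathbf E}
\newcommand{\supp}{\operatorname{supp}}

\title{\textbf{A short proof of the stability of the\\ Markov--Ivanovsky normal form}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vershik and Malyutin proved that the boundary of a normal free subgroup is a
$\mu$-boundary of the ambient group, that for certain semidirect products the
free component of the random walk converges to this boundary, and that the
Markov--Ivanovsky normal form of a random braid stabilizes. We give short
proofs of all three theorems, for every nondegenerate measure. They follow from
one observation: a cylinder of positive limit measure cannot have infinitely
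many disjoint translates along the walk, so it must eventually contain a fixed
point of the moving conjugate of any given element.
\end{abstract}

\section*{Introduction}

\subsection{Boundaries and stable normal forms}
Multiply a braid on the right by independent random factors, and rewrite the
product in a normal form after each step. Does the beginning of the word
eventually stop changing? Normal forms with this property are called
\emph{stable}; Vershik~\cite{Ver} proposed them as an algebraic way to describe
boundaries of random walks. The stability of the Markov--Ivanovsky form was
established in~\cite{VM}, by studying the action of a group $G$ on the boundary
$\dd F$ of a normal free subgroup.

For groups of isometries of a tree, convergence to the boundary is
classical~\cite{CS,Wo} and is proved with Furstenberg's stationary
measures~\cite{Fu}; see~\cite{MNS} for $\Z^n$-trees. The difficulty here is that
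$G$ acts on $F$ by arbitrary automorphisms, which may distort the Cayley tree
without bound. In~\cite{VM} this is overcome by constructing finite sets that
contract measures uniformly over all automorphisms. Gautero and
Math\'eus~\cite{GM} later identified the full Poisson boundary for several
classes of extensions, using $\mathbb R$-trees; for a general extension they
refer to~\cite{VM}. We know of no other proof of the theorems below in their
full generality. The question of maximality of the boundary is not considered
here.

\subsection{Statement of results}
The three theorems are those of~\cite{VM}. As in Section~5 of that paper, free
groups have finite rank. No moment or symmetry condition is placed on $\mu$.
The definitions are recalled in Sections~1--3.

\begin{proclaim}{Theorem~1}
Let $F$ be a non-abelian free normal subgroup of a countable group $G$, and let
$\mu$ be a nondegenerate probability measure on $G$. There is exactly one
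$\mu$-stationary probability measure $\nu$ on $\dd F$. It has no atoms, and for
almost every path $\tau$ of the $\mu$-walk the measures $\tau_i\nu$ converge to
a point mass $\delta_{w(\tau)}$. That is, $(\dd F,\nu)$ is a $\mu$-boundary.
\end{proclaim}

\begin{proclaim}{Theorem~2}
Suppose in addition that $G=F\rtimes A$ and that $A$ commutes with some element
$u\ne e$ of $F$. Write $\tau_i=x_i\alpha_i$ with $x_i\in F$, $\alpha_i\in A$.
Then almost surely $x_i\to w(\tau)$ in $F\cup\dd F$.
\end{proclaim}

\begin{proclaim}{Theorem~3}
For $n\ge3$, the Markov--Ivanovsky normal form is stable, both in the braid
group $B_n$ and in the pure braid group $P_n$.
\end{proclaim}

\noindent(The restriction $n\ge 3$ is implicit in~\cite{VM}; it is needed
because $B_2\cong\Z$ carries recurrent walks.)

\subsection{The method and its sources}
In~\cite{VM}, Theorem~1 comes first. It is used to prove \emph{selective
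convergence}: for each $a\ne e$ in $F$, one of the two points
$\tau_ia^{\pm\infty}$ is close to $w(\tau)$ when $i$ is large. Theorems~2 and~3
are then derived from this.

We reverse the order. A form of selective convergence (Lemma~4.2) can be proved
in a few lines with no prior knowledge of the limit measure. Theorem~1 follows
by applying it to six elements of $F$, and Theorems~2 and~3 by applying it to
one. In particular, stability no longer depends on Theorem~1. The contracting
collections, the recurrence of cofinite sets, the quantitative cancellation
and Gromov product estimates, and the induced random walk of~\cite{VM} are not
needed.

The probabilistic input, Lemma~2.1, is classical, and we include its proof. The
martingale is Furstenberg's~\cite{Fu}, the insertion of an extra group element
is due to Guivarc'h and Raugi~\cite{GR} (see also~\cite[Ch.~II]{BL}), and the
argument about atoms appears in~\cite{Wo,KM}. From~\cite{VM} we take the idea of
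selective convergence, the use of the fixed element $u$, and the averaging
argument for uniqueness. Disjoint translates of a cylinder and the invariance
of cyclic length under conjugation also appear there, inside the contraction
estimates (Lemmas~6.2 and~6.3). Our contribution is the direct proof of
Lemma~4.2 and the deductions from it. No result of~\cite{VM} is assumed.

\section{The braid group and its normal form. Definitions}

Let $\si_1,\dots,\si_{n-1}$ be Artin's generators of $B_n$, and put
$$s_{ji}=(\si_{j-1}\cdots\si_{i+1})\,\si_i^2\,(\si_{j-1}\cdots\si_{i+1})^{-1},
\qquad 1\le i<j\le n.$$
We use the classical structure theorem~\cite{Mar,Art}. The $s_{ji}$ with
$j\le m$ generate the pure braid group $P_m$; the elements
$s_{m1},\dots,s_{m,m-1}$ freely generate a normal subgroup $F_{m-1}$ of $P_m$;
$P_m=F_{m-1}\rtimes P_{m-1}$; and $P_n$ is normal of index $n!$ in $B_n$.

Fix a set $\Pi$ of coset representatives for $P_n$ in $B_n$. Every braid then
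factors uniquely as $f_{n-1}\cdots f_1\pi$ with $f_m\in F_m$ and $\pi\in\Pi$.
Writing each $f_m$ as a reduced word gives the \emph{Markov--Ivanovsky normal
form}. In $P_n$ the factor $\pi$ is omitted. All that matters below is that the
form begins with the reduced word of $f_{n-1}$.

The element
\begin{equation}\label{u}
u=s_{n1}s_{n2}\cdots s_{n,n-1}=(\si_{n-1}\cdots\si_1)(\si_1\cdots\si_{n-1})
\end{equation}
of $F_{n-1}$ is nontrivial and commutes with $P_{n-1}$. Indeed, if $d$ and $d'$
are the two bracketed factors, the braid relations give $d'\si_j=\si_{j+1}d'$
and $d\si_{j+1}=\si_jd$ for $j\le n-2$, so that $u\si_j=\si_ju$.

\section{Random walks on groups. Definitions and a lemma}

A probability measure $\mu$ on a countable group $G$ is \emph{nondegenerate} if
every element has positive mass under some convolution power $\mu^{*k}$,
$k\ge1$. A \emph{path} of the $\mu$-walk is the sequence $\tau_0=e$,
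$\tau_i=h_1\cdots h_i$, where the $h_i$ are independent with law $\mu$. A
normal form is \emph{stable} if, for every nondegenerate $\mu$ and almost every
path, the forms of the $\tau_i$ converge letter by letter to an infinite word.

Let $G$ act by homeomorphisms on a compact metrizable space $X$. Convergence of
measures on $X$ means weak$^*$ convergence. A probability measure $\nu$ on $X$
is \emph{$\mu$-stationary} if $\nu=\sum_g\mu(g)\,g\nu$. Such measures exist: any
limit point of the averages $\frac1N\sum_{k=1}^N\mu^{*k}*\delta_x$ is one.

\begin{proclaim}{2.1. Lemma}
Let $\mu$ be nondegenerate and let $\nu$ be $\mu$-stationary.
\begin{itemize}
\item[\rm1)] For almost every path $\tau$ there is a probability measure
$\lambda_\tau$ on $X$ such that $\tau_ig\nu\to\lambda_\tau$ for every $g\in G$.
Moreover, $\E\lambda_\tau=\nu$.
\item[\rm2)] If all $G$-orbits in $X$ are infinite, then $\nu$ has no atoms.
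Hence any fixed countable set is almost surely $\lambda_\tau$-null.
\end{itemize}
\end{proclaim}

\begin{proof}
1) For $f\in C(X)$ put $\varphi(g)=\int f\,d(g\nu)$. By stationarity,
$M_i=\varphi(\tau_i)$ is a bounded martingale. It therefore converges almost
surely, and its limit has mean $\int f\,d\nu$. Given $g$, choose $k$ with
$\mu^{*k}(g)>0$. Since $\tau_i^{-1}\tau_{i+k}$ has law $\mu^{*k}$ and is
independent of $\tau_i$,
$$\mu^{*k}(g)\,\E\big(\varphi(\tau_ig)-\varphi(\tau_i)\big)^2
\le\E(M_{i+k}-M_i)^2=\E M_{i+k}^2-\E M_i^2.$$
The sum of the right-hand sides over $i$ is at most $k\|f\|_\infty^2$. Thus
$\varphi(\tau_ig)-\varphi(\tau_i)\to0$ almost surely. Now let $g$ run over $G$
and $f$ over a countable dense subset of $C(X)$.

2) Otherwise the atoms of largest mass form a finite nonempty set $D$. For
$x\in D$, the identity $\nu\{x\}=\sum_g\mu^{*k}(g)\,\nu\{g^{-1}x\}$ forces
$g^{-1}x\in D$ whenever $\mu^{*k}(g)>0$. So $D$ contains the orbit of $x$, a
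contradiction. The last assertion follows from $\E\lambda_\tau=\nu$.
\end{proof}

\section{The free group. Definitions}

Fix a basis of a free group $F$ of finite rank at least $2$, and identify
elements of $F$ with reduced words. The boundary $\dd F$ is the compact space of
infinite reduced words, or of ends of the Cayley tree. Convergence in
$F\cup\dd F$ to a boundary point means convergence letter by letter. For a
nonempty reduced word $p$, the \emph{cylinder} $C(p)\subset\dd F$ consists of
the words that begin with $p$; it is open and closed. Every $F$-orbit in
$\dd F$ meets every cylinder and is therefore infinite. Let $R\subset\dd F$ be
the countable set of eventually periodic words.

An element $b\ne e$ has a reduced spelling $yvy^{-1}$ with $v$ cyclically
reduced. It translates a line of the tree, its \emph{axis}, by the distance
$|v|>0$. The ends of this line are
$$b^{+\infty}=yvv\cdots\quad\text{and}\quad b^{-\infty}=yv^{-1}v^{-1}\cdots.$$
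They lie in $R$ and begin with the first letters of $b$ and $b^{-1}$,
respectively.

Automorphisms of $F$ extend to homeomorphisms of $F\cup\dd F$~\cite{Co}. If $F$
is normal in $G$, conjugation thus defines the action of $G$ on $\dd F$ that
appears in Theorem~1. Under this action $F$ acts by left multiplication, and
$ga^{\pm\infty}=(gag^{-1})^{\pm\infty}$ for $g\in G$ and $a\in F$, $a\ne e$.

\section{The free group. Lemmas}

\begin{proclaim}{4.1. Lemma}
Let $b\in F$, $b\ne e$. If a cylinder $C$ contains neither $b^{+\infty}$ nor
$b^{-\infty}$, then the sets $b^kC$, $k\in\Z$, are pairwise disjoint.
\end{proclaim}

\begin{proof}
Let $C=C(p)$, and let $T$ be the subtree of words beginning with $p$. Only one
edge leaves $T$, so a line that meets $T$ has an end in $C$. Hence the axis of
$b$ misses $T$, and the nearest-point projection to the axis sends $T$ to a
single vertex $z$. It sends $b^kT$ to $b^kz$, and these vertices are distinct.
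The subtrees $b^kT$ are therefore disjoint, and so are their sets of ends.
\end{proof}

From now on $F$ is normal in $G$. We consider sequences $g_i\in G$ for which
there are probability measures $\nu$ and $\lambda$ on $\dd F$ such that
\begin{equation}\label{star}
g_ia\nu\to\lambda\quad\text{for every }a\in F.\tag{$*$}
\end{equation}
By Lemma~2.1, almost every path of the walk is such a sequence. The statements
about~\eqref{star} below are deterministic and do not require $\nu$ to be
stationary.

\begin{proclaim}{4.2. Lemma (on selective convergence)}
Assume~\eqref{star}. Let $C$ be a cylinder with $\lambda(C)>0$, and let
$a\in F$, $a\ne e$. Then for all large $i$ the cylinder $C$ contains
$g_ia^{+\infty}$ or $g_ia^{-\infty}$.
\end{proclaim}

\begin{proof}
Put $b_i=g_iag_i^{-1}\in F$. If $C$ contains neither point, Lemma~4.1 applies
to $b_i$, and for every $N$ we get
$$\sum_{k=1}^N(g_ia^k\nu)(C)=\sum_{k=1}^N(g_i\nu)(b_i^{-k}C)\le1.$$
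By~\eqref{star}, the left-hand side tends to $N\lambda(C)$. For
$N>1/\lambda(C)$ the inequality can thus hold for only finitely many $i$.
\end{proof}

\section{Proof of Theorem~1}

\begin{proclaim}{5.1. Proposition}
If~\eqref{star} holds, then $\lambda$ is a point mass.
\end{proclaim}

\begin{proof}
Suppose that $\supp\lambda$ contains two points, and let $p$ be their longest
common prefix. Replacing $g_i$ by $p^{-1}g_i$ and $\lambda$ by $p^{-1}\lambda$,
we may assume that they begin with different letters $s$ and $t$. Then $C(s)$
and $C(t)$ both have positive measure. By Lemma~4.2, for each $c\ne e$ in $F$
and all large $i$,
\begin{equation}\label{st}
\text{one of the two words }g_ic^{\pm1}g_i^{-1}\text{ begins with $s$ and the
other with $t$.}
\end{equation}

Choose conjugate elements $a,b$ of $F$ with $b\ne a^{\pm1}$. Fix $i$ so large
that~\eqref{st} holds for the six nontrivial elements $a$, $b$,
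$a^{\pm1}b^{\pm1}$. For suitable signs $\varepsilon,\delta$, the words
$$x=g_ia^{\varepsilon}g_i^{-1}\quad\text{and}\quad y=g_ib^{\delta}g_i^{-1}$$
both begin with $s$ and end with $t^{-1}$. As $s\ne t$, they are cyclically
reduced. Since $y$ is conjugate in $F$ to $x$ or to $x^{-1}$, they have the same
length.

Write $x=x'z$ and $y=y'z$, where $z$ is the longest common suffix. The words $x$
and $y$ are distinct and of equal length, so $x'$ and $y'$ are both nonempty,
and both begin with $s$. The reduced word of $xy^{-1}$ is $x'y'^{-1}$, and that
of its inverse is $y'x'^{-1}$. Neither begins with $t$. This
contradicts~\eqref{st} for $c=a^{\varepsilon}b^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm1}]
Let $\nu$ be any $\mu$-stationary measure on $\dd F$. By Lemma~2.1 it has no
atoms and almost every path satisfies~\eqref{star} with $\lambda=\lambda_\tau$.
By Proposition~5.1, $\lambda_\tau$ is a point mass $\delta_{w(\tau)}$.

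Let $\nu'$ be another stationary measure, with limit measures $\lambda'_\tau$.
Applying the above to $\frac12(\nu+\nu')$ shows that
$\frac12(\lambda_\tau+\lambda'_\tau)$ is almost surely a point mass. Hence
$\lambda_\tau=\lambda'_\tau$, and taking expectations gives $\nu=\nu'$.
\end{proof}

\section{Proof of Theorem~2}

\begin{proclaim}{6.1. Proposition}
Assume~\eqref{star}, and let $\xi\in\supp\lambda$, $\xi\notin R$. Suppose that
$g_i=x_i\alpha_i$, where $x_i\in F$ and every $\alpha_i$ commutes with one fixed
element $u\ne e$ of $F$. Then $x_i\to\xi$.
\end{proclaim}

\begin{proof}
We have $g_iu^{\pm\infty}=x_iu^{\pm\infty}$. Of these two points, let $\eta_i$
be one that has the longest common prefix with $\xi$. Every cylinder containing
$\xi$ has positive $\lambda$-measure, so $\eta_i\to\xi$ by Lemma~4.2.

After cancellation, $\eta_i$ consists of a prefix $p_i$ of $x_i$ followed by a
tail of $u^{+\infty}$ or $u^{-\infty}$. These two words are eventually periodic,
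so they have only finitely many distinct tails. If $|p_i|$ were bounded along a
subsequence, the corresponding $\eta_i$ would lie in a finite subset of $R$ and
could not tend to $\xi$. Hence $|p_i|\to\infty$. Since $p_i$ is a common prefix
of $x_i$ and $\eta_i$, it follows that $x_i\to\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm2}]
By Lemma~2.1, almost every path satisfies~\eqref{star} with
$\lambda=\lambda_\tau$ and $\lambda_\tau(R)=0$. So $\supp\lambda_\tau$ contains
a point $\xi\notin R$, and $x_i\to\xi$ by Proposition~6.1. Theorem~1 is needed
only to name the limit: $\xi=w(\tau)$.
\end{proof}

\section{The stability of the normal form}

\begin{proof}[Proof of Theorem~{\rm3}]
Put $F=F_{n-1}$. For $P_n=F\rtimes P_{n-1}$, apply Theorem~2 with the
element~\eqref{u}. The words $x_i$ converge to an infinite word, and $x_i$ is a
prefix of the normal form of $\tau_i$.

Now let $\mu$ be a nondegenerate measure on $B_n$. Since $F$ is not normal in
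$B_n$, we use the induced $B_n$-space
$$X=(B_n\times\dd F)/\!\sim,\qquad
(\beta\gamma,\xi)\sim(\beta,\gamma\xi)\quad\text{for }\gamma\in P_n.$$
It is a disjoint union of $n!$ copies of $\dd F$, which $B_n$ permutes
transitively, and all its orbits are infinite. We identify the $P_n$-space
$\dd F$ with the open and closed subset $\{e\}\times\dd F$ of $X$. Let $\nu$ be
a $\mu$-stationary measure on $X$. By Lemma~2.1, for almost every path we have
$\lambda_\tau(R)=0$ and $\tau_i\beta\nu\to\lambda_\tau$ for all $\beta\in B_n$.
Fix such a path and write
$$\tau_i=\gamma_i\pi_i,\quad \gamma_i=x_i\alpha_i,\qquad
x_i\in F,\ \ \alpha_i\in P_{n-1},\ \ \pi_i\in\Pi.$$
For fixed $\beta$, the elements $\pi_i^{-1}\beta$ take finitely many values.
Therefore
$$\gamma_i\beta\nu=\tau_i(\pi_i^{-1}\beta)\nu\to\lambda_\tau
\quad\text{for every }\beta\in B_n.$$
Each $\gamma_i$ preserves $\dd F$, so this gives
$\nu(\beta^{-1}\dd F)=\lambda_\tau(\dd F)$ for all $\beta$. Thus
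$\nu(\dd F)=\lambda_\tau(\dd F)=1/n!$. Restricting to $\dd F$, we see that the
sequence $\gamma_i\in P_n$ satisfies~\eqref{star} with the probability measures
$n!\,\nu|_{\dd F}$ and $n!\,\lambda_\tau|_{\dd F}$. The latter vanishes on $R$,
so its support contains a point $\xi\notin R$.

Proposition~6.1, with the element~\eqref{u}, now gives $x_i\to\xi$. As $x_i$ is
a prefix of the normal form of $\tau_i$, these forms converge letter by letter
to $\xi$.
\end{proof}

\end{document}
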